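\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\tilde u}
\newcommand{\En}{\dot H^1\times L^2}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The threshold phenomenon by comparison]{A comparison proof of the threshold phenomenon for the quintic wave equation in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krieger, Nakanishi, and Schlag proved that, for the radial equation $\Box u=u^5$ on $\R^{3+1}$, the Krieger--Schlag hypersurface $\Sigma$ through the ground state separates finite time blowup from scattering to zero. We give a short proof based on the positivity of the fundamental solution. Adding a constant multiple of the unstable eigenfunction to a solution on $\Sigma$ produces a sub- or supersolution, and both alternatives follow from the resulting pointwise bounds. Given $\Sigma$, the proof needs no modulation analysis, one-pass theorem, or concentration compactness.
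\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued radial solutions of the focusing quintic wave equation
\begin{equation}\label{eq:nlw}
\Box u=u^5,\qquad \Box=\partial_t^2-\Delta,\qquad u[t]:=(u(t),\partial_tu(t))\in\En(\R^3).
\end{equation}
The flow preserves the energy
\[
E=\int_{\R^3}\Big(\frac12|\nabla_{t,x}u|^2-\frac16u^6\Big)\,dx,
\]
and it fixes the ground state and its dilates,
\[
W(x)=(1+|x|^2/3)^{-\frac12},\qquad W_\lambda(x)=\lambda^{\frac12}W(\lambda x).
\]
A solution \emph{scatters to zero} if it exists for all $t\ge0$ and its distance in $\En$ to some free wave tends to zero as $t\to\infty$. Kenig and Merle~\cite{KM} determined which solutions with energy below that of $W$ scatter and which blow up. Radial solutions of arbitrary energy were classified by Duyckaerts, Kenig, and Merle~\cite{DKM4}; see also the recent work of Shen~\cite{Shen}.

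Numerical experiments of Bizo\'n, Chmaj, and Tabor~\cite{BCT} suggested that the border between the two behaviors is formed by solutions which converge to a ground state. Krieger and Schlag~\cite{KS} constructed a hypersurface $\Sigma$ of data of such solutions, in a topology stronger than that of the energy; see also Beceanu~\cite{Bec}. For the nonlinearity $|u|^5$, Karageorgis and Strauss~\cite{KaSt} obtained blowup above the tangent plane of $\Sigma$. That $\Sigma$ itself is the threshold for~\eqref{eq:nlw} is the main theorem of Krieger, Nakanishi, and Schlag~\cite{KNS}, and our purpose is to give an elementary proof of it.

The statement involves the negative eigenvalue $-k_0^2$ of $-\Delta-5W^4$, where $k_0>0$. Its eigenfunction $g_0$ is positive, radial and smooth, decays exponentially, and satisfies
\begin{equation}\label{eq:g}
-\Delta g_0=(5W^4-k_0^2)\,g_0 .
\end{equation}
For $R>1$, let $\Sigma_0$ be the space of radial pairs $(f_1,f_2)\in H^3\times H^2$ which are supported in $B(0,R)$ and satisfy $\langle k_0f_1+f_2,g_0\rangle=0$. Then $\Sigma$ consists of the data $(W+f_1+h(f_1,f_2)g_0,f_2)$ with $(f_1,f_2)\in\Sigma_0$ small, where $h$ is the real-valued function constructed in~\cite{KS}.

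\begin{thm}\label{thm:main}
For every $R>1$ there is $\eps_*=\eps_*(R)>0$ such that the following holds. Let $(f_1,f_2)\in\Sigma_0$ with $\|f_1\|_{H^3}+\|f_2\|_{H^2}<\eps_*$, and let $\tu$ be the solution of~\eqref{eq:nlw} with
\[
\tu[0]=\big(W+f_1+(h(f_1,f_2)+\delta_0)g_0,\ f_2\big).
\]
\begin{itemize}
\item If $\delta_0>0$, then $\tu$ blows up in finite positive time.
\item If $-\eps_*<\delta_0<0$, then $\tu$ exists for all $t\ge0$ and scatters to zero.
\end{itemize}
\end{thm}

This is \cite[Theorem 1.1]{KNS}, except that the first alternative no longer requires $\delta_0<\eps_*$.

From now on $u$ denotes the solution with $\delta_0=0$, which starts on $\Sigma$. All that we use about $\Sigma$ is the following part of the main theorem of~\cite{KS}, in the normalization of~\cite{KNS}. If $\eps_*$ is small enough depending on $R$, then $u$ exists for all $t\ge0$, and there is $a>0$ such that
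\begin{equation}\label{eq:KS}
|h(f_1,f_2)|+|a-1|\le C_R\,\eps_*,\qquad \|u(t)-W_a\|_{L^\infty}\le C_R\,\eps_*\langle t\rangle^{-1}\quad (t\ge0).
\end{equation}
Here and below, $C_R$ denotes constants which depend only on $R$.

The proof in~\cite{KNS} follows the unstable component of $\tu-u$ until $\tu$ leaves a neighborhood of the ground states. This requires an $L^\infty_xL^1_t$ estimate for the linearized flow, in the presence of a zero energy resonance. The later evolution is then governed by the ejection and one-pass theorems of~\cite{KNS1}, by concentration compactness, and by the analysis of type~II blowup in~\cite{DKM1}. The same authors subsequently constructed a threshold manifold in the energy space, without symmetry~\cite{KNS3}. That argument avoids dispersive estimates for the linearized operator, but it retains the modulation analysis and the other ingredients just listed.

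We compare $\tu$ with $u$ pointwise instead. By~\eqref{eq:KS} we have $|u-W|\le C_R\eps_*$, so we may take $\eps_*$ so small that $u-\eps_*g_0\ge W-k_0^2/20$ everywhere. Since $5\xi^4\ge5W^4+20W^3(\xi-W)$ by convexity, and $0<W\le1$, it follows that
\begin{equation}\label{eq:gap}
5\xi^4\ge5W(x)^4-k_0^2\qquad\text{whenever}\quad \xi\ge u(t,x)-\eps_*g_0(x).
\end{equation}
In view of~\eqref{eq:g}, this makes $u+\delta_0g_0$ a subsolution of~\eqref{eq:nlw} if $\delta_0>0$, and a supersolution if $-\eps_*<\delta_0<0$. Moreover, this function has exactly the same Cauchy data as $\tu$. These two remarks are the heart of our key proposition.

\begin{prop}\label{prop:key}
If $\eps_*$ is small enough, then $0\le u\le CW$ on $[0,\infty)\times\R^3$ for some constant $C$, and throughout the forward lifespan of $\tu$ one has
\begin{align}
\tu&\ge u+\delta_0g_0 &&\text{if }\ \delta_0>0,\label{eq:above}\\
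0\le\tu&\le u+\delta_0g_0 &&\text{if }\ {-\eps_*}<\delta_0<0.\label{eq:below}
\end{align}
\end{prop}

Thus the initial gap between $\tu$ and $u$ never closes, however small it is. We do not have to show that it grows before concluding that $\tu$ scatters, because of the following criterion.

\begin{prop}\label{prop:scat}
Let $v$ be a radial solution of~\eqref{eq:nlw} which is defined and continuous on $[0,\infty)\times\R^3$. Suppose that for some $C,a>0$,
\[
0\le v\le CW\qquad\text{and}\qquad \limsup_{t\to\infty}v(t,x)<W_a(x)\quad\text{for every }x\in\R^3 .
\]
Then $v$ scatters to zero.
\end{prop}

Comparison arguments for wave equations in dimension at most three go back to Keller~\cite{Kel} and John~\cite{John}. Positivity criteria for free waves, like the one in Lemma~\ref{lem:pos} below, were applied to~\eqref{eq:nlw} in \cite[Section 6]{DKM3}, and Beceanu and Soffer~\cite{BS} used them to obtain large global solutions. The work closest to ours is that of Duyckaerts and Yang~\cite{DY}. They prove a threshold theorem for $\Box u=u^{2m+1}$, $m>2$, outside a ball, by combining comparison arguments with a soliton resolution theorem for that problem. Our blowup step is the eigenfunction method of Kaplan~\cite{Kap} and Glassey~\cite{Gla}, which also underlies~\cite{KaSt}. Proposition~\ref{prop:scat} is modeled on the decay of solutions of the semilinear heat equation which lie below an unstable steady state, see for example~\cite{GNW}. Its proof borrows two familiar devices from elliptic and parabolic theory: an upper limit of solutions is a subsolution, and a subsolution can be tested against a solution lying above it. What appears to be new is the use of the barrier $u+\delta_0g_0$ along $\Sigma$, and the direct passage from this barrier to scattering.

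Before proving the two propositions, we derive the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Propositions~\ref{prop:key} and~\ref{prop:scat}]
Let $[0,T_+)$ be the forward lifespan of $\tu$.

Suppose that $\delta_0>0$, and set $\eta=\tu-u$ and $y(t)=\langle\eta(t),g_0\rangle$. Proposition~\ref{prop:key} gives $u\ge0$ and $\eta>0$. Hence, by the binomial formula and~\eqref{eq:gap},
\[
\tu^5-u^5\ge5u^4\eta+\eta^5\ge(5W^4-k_0^2)\eta+\eta^5 .
\]
We test $\Box\eta=\tu^5-u^5$ against $g_0$. By~\eqref{eq:g} and H\"older's inequality, $y$ is a $C^2$ function with
\[
\ddot y=\big\langle\tu^5-u^5-(5W^4-k_0^2)\eta,\ g_0\big\rangle\ge\langle\eta^5,g_0\rangle\ge c\,y^5,\qquad c=\|g_0\|_{L^1}^{-4}.
\]
Since $y>0$ and $\dot y(0)=0$, we have $\dot y>0$ for $t>0$. Multiplying by $\dot y$ and integrating gives $\dot y^2\ge\frac c3\,(y^6-y(0)^6)$. Therefore
\[
T_+\le\sqrt{\frac3c}\int_{y(0)}^\infty\frac{dz}{\sqrt{z^6-y(0)^6}}<\infty .
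\]

Suppose that $-\eps_*<\delta_0<0$. Proposition~\ref{prop:key} gives $0\le\tu\le CW$. As $W\in L^8$, the standard blowup criterion~\eqref{eq:crit} shows that $T_+=\infty$. By~\eqref{eq:below} and~\eqref{eq:KS},
\[
\limsup_{t\to\infty}\tu(t,x)\le W_a(x)-|\delta_0|g_0(x)<W_a(x).
\]
Since $\tu$ is continuous (see Section~\ref{sec:cauchy}), Proposition~\ref{prop:scat} applies.
\end{proof}

Apart from~\eqref{eq:KS}, which comes with the definition of $\Sigma$, the whole argument quotes only the local Cauchy theory and the Strichartz estimate for the free wave equation. On the other hand, it relies on the positivity of the fundamental solution and on pointwise control of the data, and it does not recover the energy space results of~\cite{KNS3}.

\section{Proof of Proposition~\ref{prop:key}}

\subsection{The Cauchy problem}\label{sec:cauchy}
We recall some standard facts, see \cite[Section 2]{KM} and~\cite{GV}. Data in $\En$ generate a unique maximal solution $v$ of~\eqref{eq:nlw} such that $v[\cdot]\in C([0,T_+);\En)$ and the Strichartz norms of $v$, including $L^8_{t,x}$, $L^5_tL^{10}_x$ and $L^4_tL^{12}_x$, are finite on compact subintervals. The energy is conserved, and
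\begin{equation}\label{eq:crit}
T_+<\infty\quad\Longrightarrow\quad\|v\|_{L^8([0,T_+)\times\R^3)}=\infty .
\end{equation}
On any interval $I=[t_0,t_1]$ one has the Strichartz estimate
\begin{equation}\label{eq:str}
\|w\|_{L^4(I;L^{12})}\le C_S\big(\|w[t_0]\|_{\En}+\|\Box w\|_{L^1(I;L^2)}\big),
\end{equation}
with an absolute constant $C_S$.

The solutions $v=u,\tu$ are bounded and continuous on $[0,T]\times\R^3$ for each $T$ in their lifespan, by the usual persistence of regularity. Indeed, their data satisfy $\nabla v[0]\in\En$, and the difference $w(t,x)=v(t,x+z)-v(t,x)$ obeys $\|\Box w\|_{L^2}\lesssim\|v\|_{L^{12}}^4\|\nabla w\|_{L^2}$. The energy inequality and Gronwall's lemma give $\|\nabla w(t)\|_{L^2}\lesssim|z|$ on $[0,T]$. So $\nabla^2v$ is bounded in $L^2$, and the claim follows from $\|\phi\|_{L^\infty}^2\lesssim\|\nabla\phi\|_{L^2}\|\nabla^2\phi\|_{L^2}$.

We write $v_L$ for the free wave with data $v[0]=(v_0,v_1)$. In three dimensions, Duhamel's formula reads
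\begin{equation}\label{eq:duh}
v(t,x)=v_L(t,x)+\int_{|x-y|<t}\frac{(\Box v)(t-|x-y|,y)}{4\pi|x-y|}\,dy .
\end{equation}
We regard radial data as even functions of $s\in\R$. With $r=|x|$, d'Alembert's formula gives
\begin{equation}\label{eq:dal}
\begin{split}
2r\,v_L(t,x)&=(r+t)v_0(r+t)+(r-t)v_0(r-t)+\int_{r-t}^{r+t}sv_1(s)\,ds\\
&=\int_{t-r}^{t+r}p(s)\,ds,\qquad\text{where}\quad p:=(sv_0)'+sv_1 .
\end{split}
\end{equation}
Note that $p\in L^2(\R)$ for data in $\En$, by Hardy's inequality.

\subsection{The comparison principle}
We shall apply the next lemma to the functions $0$, $W_\lambda$, $u$, $\tu$ and $u+\delta_0g_0$, all of which have the required regularity.

\begin{lem}\label{lem:comp}
Let $v,w$ satisfy~\eqref{eq:duh}, with $v,w,\Box v,\Box w$ bounded and continuous on $[0,T]\times\R^3$. Let $\Omega$ be either this slab, or its intersection with $\{|x|\ge t+\rho\}$ for some $\rho>0$. If
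\[
v_L\le w_L\qquad\text{and}\qquad\Box v-v^5\le\Box w-w^5\qquad\text{in }\Omega,
\]
then $v\le w$ in $\Omega$.
\end{lem}

\begin{proof}
Let $m(t)=\sup\{(v-w)_+(t,x):(t,x)\in\Omega\}$. The function $\xi\mapsto\xi^5$ is increasing and locally Lipschitz, so there is a constant $L$ with
\[
\Box(v-w)\le v^5-w^5\le L\,m(t)\qquad\text{in }\Omega .
\]
If $(t,x)\in\Omega$, the integral in~\eqref{eq:duh} involves only points of $\Omega$, and its kernel is positive. Hence $m(t)\le L\int_0^t(t-s)m(s)\,ds$, and $m=0$ by Gronwall's lemma.
\end{proof}

\subsection{The barrier}
Let $\delta_0>-\eps_*$ and $b=u+\delta_0g_0$. Then $b[0]=\tu[0]$, so that $b_L=\tu_L$. By~\eqref{eq:g} and the mean value theorem,
\[
\Box b-b^5=u^5-b^5+\delta_0(5W^4-k_0^2)g_0=-\delta_0g_0\,\big(5\xi^4-5W^4+k_0^2\big)
\]
for some $\xi=\xi(t,x)$ between $u$ and $b$. The last factor is nonnegative by~\eqref{eq:gap}. Thus $\Box b-b^5\le0$ if $\delta_0>0$, and $\Box b-b^5\ge0$ if $\delta_0<0$. Lemma~\ref{lem:comp} yields $b\le\tu$ in the first case and $\tu\le b$ in the second. This proves~\eqref{eq:above} and the upper bound in~\eqref{eq:below}.

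\subsection{Positivity and spatial decay}
The remaining assertions of the proposition are contained in two lemmas.

\begin{lem}\label{lem:pos}
If $\eps_*$ is small enough and $|\delta_0|<\eps_*$, then $\tu\ge0$ on its forward lifespan. In particular, $u\ge0$.
\end{lem}

\begin{proof}
A direct computation gives $(sW)'=W^3$. For the data $\tu[0]$, the function $p$ in~\eqref{eq:dal} is therefore
\[
p=W^3+(sf_1)'+sf_2+(h(f_1,f_2)+\delta_0)(sg_0)' .
\]
The function $(sf_1)'+sf_2$ vanishes for $|s|>R$, and it is bounded by $C_R\eps_*$ because $H^2(\R^3)\subset L^\infty$. Both $sg_0$ and $(sg_0)''=(k_0^2-5W^4)sg_0$ decay exponentially, hence so does $(sg_0)'$. Since $W^3\simeq\langle s\rangle^{-3}$, we conclude from~\eqref{eq:KS} that $|p-W^3|\le C_R\eps_*W^3$. For small $\eps_*$ this gives $p\ge0$, and thus $\tu_L\ge0$. Now apply Lemma~\ref{lem:comp} with $v=0$ and $w=\tu$.
\end{proof}

The last bound is also among the estimates of~\cite{KS}, but it is easily deduced from~\eqref{eq:KS}.

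\begin{lem}
There is a constant $C$ such that $u\le CW$ on $[0,\infty)\times\R^3$.
\end{lem}

\begin{proof}
We have $W_{1/4}\le2W$, and $W_{1/4}/W\to2$ as $|x|\to\infty$. So there is $\rho>R$ such that $u(0,x)\le W_{1/4}(x)$ and $\partial_tu(0,x)=0$ for $|x|\ge\rho$. By the first line of~\eqref{eq:dal}, $u_L\le(W_{1/4})_L$ in the region $|x|\ge t+\rho$. Lemma~\ref{lem:comp} gives $u\le W_{1/4}\le2W$ there. For $|x|<t+\rho$, we get $u\lesssim W_a+\langle t\rangle^{-1}\lesssim W$ from~\eqref{eq:KS}.
\end{proof}

Proposition~\ref{prop:key} is now proved.

\section{Proof of the scattering criterion}

In this section we prove Proposition~\ref{prop:scat}. Let $v$ be as in its statement.

\medskip
\noindent{\it {\bf (1)} The solution tends to zero in $L^6$.}
The function
\[
M(x):=\limsup_{t\to\infty}v(t,x)
\]
is Borel measurable because $v$ is continuous, and $0\le M<W_a$ by assumption. Fix $x\ne0$, and choose $t_n\to\infty$ with $v(t_n,x)\to M(x)$. Since $p\in L^2(\R)$, formula~\eqref{eq:dal} shows that $v_L(t_n,x)\to0$. The integrand in~\eqref{eq:duh}, where now $\Box v=v^5$, is dominated by the integrable function $C^5W(y)^5/|x-y|$. Fatou's lemma for upper limits therefore gives
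\begin{equation}\label{eq:sub}
M(x)\le\int_{\R^3}\frac{M(y)^5}{4\pi|x-y|}\,dy .
\end{equation}
The function $W_a$ satisfies~\eqref{eq:sub} with equality, as it vanishes at infinity and $-\Delta W_a=W_a^5$. Multiplying~\eqref{eq:sub} by $W_a(x)^5$ and integrating, we obtain from Tonelli's theorem that
\[
\int_{\R^3}MW_a^5\,dx\le\int_{\R^3}M^5W_a\,dx .
\]
Both sides are finite since $W_a\in L^6$. Hence
\[
\int_{\R^3}MW_a\,(W_a^4-M^4)\,dx\le0 .
\]
As $0\le M<W_a$, this forces $M=0$ almost everywhere. So $v(t,x)\to0$ for almost every $x$, and dominated convergence gives
\begin{equation}\label{eq:L6}
\lim_{t\to\infty}\|v(t)\|_{L^6}=0 .
\end{equation}

\medskip
\noindent{\it {\bf (2)} Decay in $L^6$ implies scattering.}
This step is standard. Conservation of energy shows that
\[
\|v[t]\|_{\En}^2=2E+\tfrac13\|v(t)\|_{L^6}^6
\]
is bounded. Fix $A>0$ with $C_S\|v[t]\|_{\En}\le A$ for all $t\ge0$. By~\eqref{eq:L6} we can choose $T$ so that $\mu:=\sup_{t\ge T}\|v(t)\|_{L^6}$ satisfies $16\,C_S\,\mu A^3<1$. Let $X(t)=\|v\|_{L^4([T,t];L^{12})}$. From~\eqref{eq:str} and $\|v^5\|_{L^2}\le\|v\|_{L^6}\|v\|_{L^{12}}^4$ we obtain
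\[
X(t)\le A+C_S\,\mu\,X(t)^4\qquad(t\ge T).
\]
This inequality excludes the value $X(t)=2A$. Since $X$ is continuous and $X(T)=0$, we have $X<2A$ for all $t\ge T$. Consequently $v^5\in L^1([T,\infty);L^2)$.

Let $U(t)$ be the free wave group, which is unitary on $\En$. Then
\[
U(-t)v[t]=U(-T)v[T]+\int_T^tU(-s)\big(0,v(s)^5\big)\,ds
\]
converges in $\En$ as $t\to\infty$, which means that $v$ scatters to zero. This proves Proposition~\ref{prop:scat}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
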